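\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cory}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{eg}{Example}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand\bbf{\mathbb F}
\newcommand\bbn{\mathbb N}
\newcommand\hh{\mathcal H}
\newcommand\la{\lambda}
\newcommand\ls{\leqslant}
\newcommand\gs{\geqslant}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\GL{\operatorname{GL}}
\newcommand\fr{^{\mathrm F}}
\newcommand\binoq[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{Homomorphisms from Specht modules\\ and decomposability when $q=-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the Iwahori--Hecke algebra of the symmetric group at $q=-1$, the semistandard homomorphisms need not span $\Hom(S^\la,M^\mu)$, and the Specht module $S^\la$ can be decomposable. Dodge and Fayers asked whether decomposability forces $\la$ to be $2$-quotient separated. We show that it does, over every field, whenever no part of $\la$ greater than $1$ is repeated. For these $\la$ we also give a basis of $\Hom(S^\la,M^\mu)$ for every $\mu$. In characteristic zero we answer the question for a larger class of partitions, which contains all the $2$-quotient separated ones. The proofs use a new indecomposability theorem for the restriction of an induced module to the Frobenius kernel.
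\end{abstract}

\noindent\emph{2020 Mathematics subject classification:} 20C30, 20C08, 20G42.

\section{Introduction}

Let $\bbf$ be a field of characteristic $p\gs0$, and let $\hh_n$ be the Iwahori--Hecke algebra of the symmetric group over $\bbf$ with parameter $q=-1$. So $\hh_n$ has generators $T_1,\dots,T_{n-1}$, subject to the braid relations and
\[
(T_i+1)^2=0.
\]
When $p=2$ this is the group algebra of the symmetric group. We write $M^\mu$ and $S^\la$ for the permutation modules and Specht modules of Dipper and James \cite{dj}.

For every other non-zero value of $q$, the space $\Hom(S^\la,M^\mu)$ has a basis of semistandard homomorphisms. It follows that Specht modules are indecomposable, and Fayers's algorithm \cite{f} uses this basis to compute homomorphisms between them. At $q=-1$ the basis theorem survives if $\la$ is $2$-regular, but in general both it and the indecomposability fail. Finding the missing homomorphisms and finding the decomposable Specht modules are long-standing problems.

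The first decomposable Specht module was found by James \cite{j}. Hook partitions were treated by Murphy \cite{mu} for $p=2$ and by Speyer \cite{sp} for Hecke algebras. Further examples are due to Dodge and Fayers \cite{df} for partitions $(a,3,1^b)$, to Donkin and Geranios \cite{dg} for partitions $(a,l-1,l-2,\dots,2,1^b)$, and to Bessenrodt, Bowman and Sutton \cite{bbs} in characteristic zero. Trivial summands have recently been studied by Hemmer \cite{he}.

Dodge and Fayers \cite[\S8]{df} observed that the decomposable Specht modules known to them were all labelled by \emph{$2$-quotient separated} partitions, and asked whether this is necessary. A partition has this property \cite{jm} if, for some $l\gs0$, it can be obtained from the staircase $(l,l-1,\dots,1)$ by adding horizontal dominoes to the first $r$ rows and vertical dominoes to the first $c$ columns, where $r+c\ls l+1$. The difficulty is to prove indecomposability for the other partitions. Apart from the classical results on $2$-regular partitions, their conjugates and hooks, the closest work we know is that of Geranios and Higgins \cite{gh}. They showed that the endomorphism algebra is one-dimensional for the partitions $(a,l-1,\dots,2,1^b)$ with $a-l\equiv b\pmod2$, when $p=2$.

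Our main result is the following.

\begin{thm}\label{intro}
Suppose that $\la$ or its conjugate satisfies one of these conditions.
\begin{enumerate}
\item No part greater than $1$ is repeated.
\item $p=0$, and every positive integer less than the largest repeated part occurs as a part an odd number of times.
\end{enumerate}
If $S^\la$ is decomposable, then $\la$ is $2$-quotient separated.
\end{thm}

Condition (1) allows an arbitrary $2$-regular partition followed by a column of arbitrary length. It therefore covers the hooks, the partitions $(a,3,1^b)$ with $a>3$, and the families in \cite{dg,gh}, for all parities of the parameters. The combinatorial condition in (2) holds for every $2$-quotient separated partition. We do not settle the question for all partitions; the last subsection explains where the method stops.

The proof starts from the missing homomorphisms. For a suitable $m$ we assemble the spaces $\Hom(S^\la,M^\mu)$, where $\mu$ has $m$ parts, into a module for quantum $\GL_m$, and we show that this is the tensor product of an induced module with a Frobenius twist. The induced module has a highest weight of Steinberg type only in the separated case. In every other case we show that it stays indecomposable on restriction to the Frobenius kernel, and this forces $S^\la$ to be indecomposable. The functor we use is the inverse Schur functor, whose effect on Specht modules for $p=2$ was studied by McDowell \cite{mcd}. Descriptions of homomorphisms by generators and relations similar to ours appear in \cite{mcd,gh}, and general linear groups are used to study the separated case in \cite{dg}.

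Section \ref{s:back} collects the background. In Section \ref{s:basis} we prove the basis theorem for partitions satisfying condition (1), and in Section \ref{s:tensor} we prove the tensor product theorem. Section \ref{s:frob} concerns the Frobenius kernel. In Section \ref{s:dec} we deduce Theorem \ref{intro} and give examples.

\section{Background}\label{s:back}

\subsection{Basic definitions}

We follow \cite{dj,f} for Hecke algebra notation. Thus $W_\gamma$ is the Young subgroup of a composition $\gamma$, $x_\gamma=\sum_{w\in W_\gamma}T_w$ and $M^\gamma=x_\gamma\hh_n$. Compositions may have zero parts. The conjugate of $\la$ is $\la'$, and $\la$ is \emph{$2$-regular} if its non-zero parts are distinct. We write $\bbn=\{0,1,2,\dots\}$, and $|\alpha|$ for the sum of the entries of a vector $\alpha$.

Quantum binomial coefficients are always evaluated at $q=-1$, where they satisfy
\begin{equation}\label{lucas}
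\binoq{2a+\epsilon}{2b+\zeta}=\binom ab\binom\epsilon\zeta\qquad\text{for }\epsilon,\zeta\in\{0,1\}.
\end{equation}

\subsection{Homomorphisms between permutation modules}

The tableau homomorphisms $\phi_A$, for row-standard $\gamma$-tableaux $A$ of type $\mu$, form a basis of $\Hom(M^\gamma,M^\mu)$ \cite[Theorem 3.4]{dj}. Let $\theta_{d,t}$ be the one for which row $i$ of $A$ is filled with $i$s for every $i$, except that the last $t$ entries of row $d$ equal $d+1$. Let $\psi_{d,t}$ be defined in the same way, except that now the first $t$ entries of row $d+1$ equal $d$. Permutation modules are self-dual, and $\theta_{d,t}$ is dual to $\psi_{d,t}$ up to a non-zero scalar. The kernel intersection theorem \cite[Theorem 7.5]{dj} states that
\begin{equation}\label{kit}
S^\la=\bigcap_{d,t\gs1}\ker\psi_{d,t}\ \subseteq\ M^\la.
\end{equation}

\begin{lemma}\label{coker}
$S^\la$ is isomorphic to $(S^{\la'})^*$, and to the quotient of $M^{\la'}$ by the images of all the maps $\theta_{d,t}$ with codomain $M^{\la'}$.
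\end{lemma}

\begin{proof}
Dualising \eqref{kit} shows that this quotient is $(S^{\la'})^*$. By \cite[Exercise 3.14]{ma}, $S^\la$ is the twist of $(S^{\la'})^*$ by the automorphism $\#:T_i\mapsto-2-T_i$. So we must show that twisting does not change the quotient.

The parabolic subalgebra of $W_\gamma$ has a unique one-dimensional right ideal on which its generators act as $-1$. Hence $x_\gamma^\#$ is a non-zero multiple of $x_\gamma$, and the twist of $M^\gamma$ is $M^\gamma$. Up to scalars, $\theta_{d,t}:M^\gamma\to M^{\la'}$ is the only homomorphism sending $x_\gamma$ into the span of the $T_w$ with $w\in W_{\la'}W_\gamma$. This double coset is closed downwards in the Bruhat order, so the span is preserved by $\#$. Therefore twisting multiplies $\theta_{d,t}$ by a non-zero scalar.
\end{proof}

Fix $m\gs1$. For an $\hh_n$-module $N$, put
\[
\Psi_m(N)=\bigoplus_{\mu\in\bbn^m,\ |\mu|=n}\Hom(N,M^\mu)^*.
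\]
This is a covariant right exact functor.

Let $R=\bbf[x_1,\dots,x_m]$, let $R_a$ be its part of degree $a$, and let $R_\gamma=R_{\gamma_1}\otimes R_{\gamma_2}\otimes\cdots$. We identify $\Psi_m(M^\gamma)$ with $R_\gamma$: the basis vector dual to $\phi_A$ is $x^{A^1}\otimes x^{A^2}\otimes\cdots$, where $A^d\in\bbn^m$ counts the entries in row $d$ of $A$. The map $f_d^{(t)}=\Psi_m(\theta_{d,t})$ affects only the tensor factors $d$ and $d+1$. By the calculation in \cite[Proposition 3.3 and Lemma 3.4]{f}, it acts on these as
\begin{equation}\label{fdt}
f_d^{(t)}(x^\alpha\otimes y)=\sum_{\substack{\upsilon\ls\alpha\\|\upsilon|=t}}(-1)^{\sum_{i<j}\upsilon_i(\alpha_j-\upsilon_j)}\prod_i\binoq{\alpha_i}{\upsilon_i}\ x^{\alpha-\upsilon}\otimes x^\upsilon y,
\end{equation}
where $\upsilon\in\bbn^m$ and the inequality is componentwise. The sign depends only on parities, so \eqref{lucas} gives
\begin{equation}\label{leib}
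f_d^{(t)}(x_i^2a\otimes y)=(x_i^2\otimes1)f_d^{(t)}(a\otimes y)+(1\otimes x_i^2)f_d^{(t-2)}(a\otimes y).
\end{equation}
Here $f_d^{(0)}=1$ and $f_d^{(-1)}=0$. Multiplication in any factor other than the $d$th commutes with $f_d^{(t)}$.

\subsection{Quantum general linear groups}

Let $G=G(m)$ be the quantum general linear group of Dipper and Donkin \cite{dd} with parameter $-1$; for $p=2$ it is the ordinary general linear group. The action of the $q$-Schur algebra makes $\Psi_m(N)$ into a $G$-module with weight spaces $\Hom(N,M^\mu)^*$, and $R_\gamma$ is then a tensor product of symmetric powers of the natural module.

We write $\nabla(\kappa)\subseteq\bbf[G]$ for the induced module of highest weight $\kappa$, and $L(\kappa)$ for its socle, which is simple. Let $\bar G$ be the ordinary group $\GL_m$, with induced modules $\bar\nabla(\kappa)$ and simple modules $\bar L(\kappa)$. We use the following standard facts, for which see \cite{dd} and \cite[\S\S3.1, 3.2]{do}, or \cite[II.3 and II.10]{ja} when $p=2$.

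\begin{enumerate}
\item[(Q1)] The algebra $\bbf[G]$ is a domain. The squares of its standard generators are central, and define the Frobenius morphism $G\to\bar G$. Write $G_1$ for the Frobenius kernel and $V\fr$ for the twist of a $\bar G$-module $V$. For finite-dimensional $G$-modules $X,Y$, the space $\Hom_{G_1}(X,Y)$ is a $\bar G$-module with fixed points $\Hom_G(X,Y)$. Composition is $\bar G$-equivariant, and
\[
\Hom_{G_1}(X\otimes U\fr,Y\otimes V\fr)\cong\Hom_{G_1}(X,Y)\otimes\Hom_\bbf(U,V).
\]

\item[(Q2)] Write a dominant weight as $\kappa=\kappa^0+2\kappa^1$, where the consecutive differences and the last entry of $\kappa^0$ all lie in $\{0,1\}$. Then $L(\kappa)\cong L(\kappa^0)\otimes\bar L(\kappa^1)\fr$. The modules $L(\kappa^0)$ restrict to the distinct simple $G_1$-modules.

\item[(Q3)] Suppose the consecutive differences of $\eta$ all equal $1$. Then $\nabla(\eta)$ is simple, projective and injective for $G_1$, and $\nabla(\eta+2\gamma)\cong\nabla(\eta)\otimes\bar\nabla(\gamma)\fr$ for dominant $\gamma$. So $\Theta=\Hom_{G_1}(\nabla(\eta),-)$ is exact, $\nabla(\eta)\otimes(\Theta Y)\fr$ is a direct summand of $Y$, and
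\[
\Hom_G(Y,\nabla(\eta+2\gamma))\cong\Hom_{\bar G}(\Theta Y,\bar\nabla(\gamma)).
\]

\item[(Q4)] The space $R^{\otimes c}=\bigoplus_{\gamma\in\bbn^c}R_\gamma$ is the coordinate algebra of quantum $m\times c$ matrices. It has commuting actions of $G(m)$ and $G(c)$. For $G(c)$ the weight spaces are the $R_\gamma$, and the $f_d^{(t)}$ with $d<c$ are the divided powers of the lowering operators. The squares of the $mc$ variables generate a central subalgebra, which acts by ordinary multiplication in the tensor factors. For both groups this subalgebra is the Frobenius twist of the coordinate algebra of ordinary $m\times c$ matrices, and its action is equivariant.
\end{enumerate}

We also use Frobenius reciprocity in the following form. If $Y$ is a $G(c)$-module and $\xi\in\mathbb Z^c$, then the quotient of the weight space $Y_\xi$ by the images of all the lowering operators is dual to $\Hom_{G(c)}(Y,\nabla(\xi))$ when $\xi$ is dominant, and is zero otherwise.

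\subsection{A presentation}

For a composition $\gamma$, let $C(\gamma)$ be the quotient of $R_\gamma$ by the images of all the maps $f_d^{(t)}$ with $t\gs1$. Let $\bar C(\gamma)$ be the further quotient by all tensors in which some factor is divisible by some $x_i^2$. Given a semistandard tableau $T$ with entries at most $m$, let $x_T$ be the tensor whose $d$th factor is the product of the $x_i$ for $i$ in column $d$ of $T$.

\begin{propn}\label{pres}
Suppose $\la$ is a partition and $\gamma$ a composition.
\begin{enumerate}
\item $\Psi_m(S^\la)\cong C(\la')$.
\item $C(\gamma)=0$ unless $\gamma$ is a partition.
\item $\bar C(\la')$ has as a basis the $x_T$ for $T$ semistandard of shape $\la$. It is isomorphic to $\nabla(\la)$ if $\la$ has at most $m$ parts, and is zero otherwise.
\item If $\la$ is $2$-regular, then $C(\la')=\bar C(\la')$.
\end{enumerate}
\end{propn}

\begin{proof}
Part (1) follows from Lemma \ref{coker} and right exactness. For (2), apply Frobenius reciprocity for $G(2)$ to two adjacent factors with $\gamma_d<\gamma_{d+1}$.

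At $q=-1$ the quotient $R/(x_1^2,\dots,x_m^2)$ is the quantum exterior algebra, and \eqref{fdt} induces the map $\Lambda^{a+t}\otimes\Lambda^{b-t}\to\Lambda^a\otimes\Lambda^b$ given by comultiplication followed by multiplication. So (3) is the usual presentation and standard basis of a Schur module \cite[\S II.2]{abw}, \cite[\S6]{hh}.

When $\la$ is $2$-regular, the semistandard homomorphisms form a basis of $\Hom(S^\la,M^\mu)$ even at $q=-1$ \cite[Corollary 8.7]{dj2}. So $C(\la')$ and $\bar C(\la')$ have equal dimension, which gives (4).
\end{proof}

\section{A basis theorem for partitions with one long column}\label{s:basis}

We begin with the partitions in which only the part $1$ can be repeated. For $\gamma\in\bbn^m$, write $x^{2\gamma}x_T$ for the result of multiplying the first factor of $x_T$ by $x^{2\gamma}$. Let $K_{\la\mu}$ be the number of semistandard $\la$-tableaux of type $\mu$, which we take to be zero if $\mu$ has a negative entry.

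\begin{thm}\label{basis}
Suppose $\la=(\nu,1^b)$, where $\nu=(\nu_1>\dots>\nu_r)$ has all its parts at least $2$. Then $\Psi_m(S^\la)$ has a basis consisting of the elements $x^{2\gamma}x_T$, where $\gamma\in\bbn^m$, $2|\gamma|\ls b$ and $T$ is semistandard of shape $(\nu,1^{b-2|\gamma|})$. Hence for any composition $\mu$ of $|\la|$ with $m$ parts,
\[
\dim\Hom(S^\la,M^\mu)=\sum_{\substack{\gamma\in\bbn^m\\2|\gamma|\ls b}}K_{(\nu,1^{b-2|\gamma|}),\,\mu-2\gamma}.
\]
\end{thm}

The term $\gamma=0$ counts the semistandard homomorphisms, and the others count the missing ones.

We prove the theorem for all $b$ at once. Write $\la'=(r+b,\tau)$, so that $\tau'$ is $2$-regular and $\tau_1=r$. Then
\[
\bigoplus_{l\gs0}C(l,\tau)=\bigl(R\otimes C(\tau)\bigr)/K,
\]
where $K$ is spanned by the images of the maps $f_1^{(t)}$ for $t\gs1$. Let $Z=\bbf[x_1^2,\dots,x_m^2]$ act on the first factor. If $\Lambda$ is the span of the squarefree monomials, then $R=Z\otimes\Lambda$.

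\begin{lemma}\label{const}
$K=Z\otimes K_0$ for some subspace $K_0$ of $\Lambda\otimes C(\tau)$.
\end{lemma}

\begin{proof}
By Proposition \ref{pres}(4), the last term of \eqref{leib} vanishes in $R\otimes C(\tau)$. So $K$ is a $Z$-submodule.

For $\delta\in\bbn^m$ define $\partial_\delta:R\to R$ by
\[
\partial_\delta x^\alpha=\prod_i\binoq{\alpha_i}{2\delta_i}\,x^{\alpha-2\delta}.
\]
By \eqref{lucas}, this is the $\delta$th divided-power derivative in the variables $x_1^2,\dots,x_m^2$, acting on the first factor of $Z\otimes\Lambda$. The identity
\[
\binoq au\binoq{a-u}{2d}=\binoq a{2d}\binoq{a-2d}u
\]
and \eqref{fdt} show that $\partial_\delta\otimes1$ commutes with $f_1^{(t)}$. So it preserves $K$.

Now take a non-zero element $\sum_\delta x^{2\delta}w_\delta$ of $K$, with each $w_\delta\in\Lambda\otimes C(\tau)$. Choose $\delta$ with $w_\delta\ne0$ and $|\delta|$ maximal. Applying $\partial_\delta$ gives $w_\delta\in K$, so we may subtract $x^{2\delta}w_\delta$ and repeat. Hence every $w_\delta$ lies in $K$.
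\end{proof}

\begin{proof}[Proof of Theorem \ref{basis}]
By Lemma \ref{const},
\[
\bigoplus_lC(l,\tau)\cong Z\otimes\bigl((\Lambda\otimes C(\tau))/K_0\bigr).
\]
Factoring out the $x_i^2$ identifies the second factor with $\bigoplus_l\bar C(l,\tau)$. By Proposition \ref{pres}, the summands with $l<r$ vanish, and the summand with $l\gs r$ has a basis indexed by semistandard tableaux of shape $(\nu,1^{l-r})$. Now take the part of degree $r+b$ in the first factor.
\end{proof}

The proof also gives a straightening algorithm. A monomial tensor is zero if any factor after the first is divisible by a square. Otherwise, one extracts the largest square from the first factor and straightens what remains as in a Schur module. Together with \eqref{kit} for the target, this allows $\Hom(S^\la,S^\mu)$ to be computed at $q=-1$ for these $\la$ and all $\mu$.

\begin{eg}
Take $\la=(3,1,1)$ and $\mu=(3,2)$. There are no semistandard $\la$-tableaux of type $\mu$. But $\gamma=(1,0)$ and $\gamma=(0,1)$ each contribute one tableau of shape $(3)$, so $\Hom(S^\la,M^\mu)$ is two-dimensional over every field.
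\end{eg}

\section{A tensor product theorem}\label{s:tensor}

We now allow several long columns, and choose $m$ so that $\Psi_m(S^\la)$ takes a particularly simple form.

Given $c\gs1$, say that $\la$ is \emph{$c$-admissible} if $\la'_d-\la'_{d+1}$ is odd for $1\ls d<c$, and deleting the first $c$ columns of $\la$ leaves a $2$-regular partition. Condition (1) of Theorem \ref{intro} says that $\la$ is $1$-admissible. A partition satisfying condition (2) is $c$-admissible when $c$ is its largest repeated part.

Throughout this section $\la$ is $c$-admissible, and we put
\[
\sigma=(\la'_1,\dots,\la'_c),\qquad\tau=(\la'_{c+1},\la'_{c+2},\dots),\qquad r=\tau_1,\qquad m=r+c.
\]
Exactly one of the sequences $(m,m-1,\dots,r+1)$ and $(m-1,m-2,\dots,r)$ is congruent to $\sigma$ modulo $2$; call it $\eta$. Then $\sigma=\eta+2\beta$ for a partition $\beta$ with at most $c$ parts. Finally, let
\[
\kappa=(\eta,\tau)'.
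\]
So $\kappa$ is obtained from $\la$ by removing $\beta_d$ vertical dominoes from column $d$, for each $d\ls c$. Its column lengths take every value from $1$ to $\eta_1$, and $\eta_1\in\{m-1,m\}$. Hence $\kappa$ has at most $m$ parts, and
\begin{equation}\label{strict}
\kappa_1>\kappa_2>\dots>\kappa_m\gs0.
\end{equation}

\begin{thm}\label{tensor}
There is an isomorphism of $G(m)$-modules
\[
\Psi_m(S^\la)\cong\nabla(\kappa)\otimes V\fr,\qquad\text{where}\quad V=\Hom_{\GL_c}\bigl(\operatorname{Sym}(\bbf^m\otimes\bbf^c),\bar\nabla(\beta)\bigr)^*.
\]
If $c=1$, or $p=0$, or $p>|\beta|$, then $V$ is the induced $\GL_m$-module $\bar\nabla(\beta)$.
\end{thm}

As in Section \ref{s:basis}, we treat all $\beta$ together. Let $\Gamma=G(c)$ and $\bar\Gamma=\GL_c$, and put
\[
Y=R^{\otimes c}\otimes C(\tau),
\]
with $\Gamma$ acting on $R^{\otimes c}$. Let $Z$ be the subalgebra of squares from (Q4), let $Z_k$ be its part of degree $k$ in the squares, and let $Z_+=\bigoplus_{k>0}Z_k$. Let $K_1\subseteq Y$ be spanned by the images of the maps $f_c^{(t)}$ for $t\gs1$. Let $K$ be the smallest subspace containing $K_1$ which is stable under the lowering operators of $\Gamma$, and put $P=Y/K$.

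\begin{lemma}\label{pmod}
$K$ is stable under $G(m)$, $\Gamma$ and $Z$. For dominant $\xi\in\bbn^c$ there are isomorphisms of $G(m)$-modules
\[
\Hom_\Gamma(P,\nabla(\xi))^*\cong C(\xi,\tau),\qquad\Hom_\Gamma(P/Z_+P,\nabla(\xi))^*\cong\bar C(\xi,\tau).
\]
\end{lemma}

\begin{proof}
All the maps $f_d^{(t)}$ are $G(m)$-homomorphisms. In the action of $G(c+1)$ on $R^{\otimes(c+1)}$, the raising operators with index less than $c$ commute with $f_c^{(t)}$, up to non-zero scalars on weight spaces. So $K_1$ is stable under the raising operators of $\Gamma$, and the triangular decomposition shows that $K$ is a $\Gamma$-submodule.

By Proposition \ref{pres}(4) and \eqref{leib}, the map $f_c^{(t)}$ becomes $Z$-linear after projecting to $Y$. So $K_1$ is $Z$-stable. Equation \eqref{leib} for $d<c$ then shows, by induction on the number of lowering operators applied, that $K$ is $Z$-stable.

By Frobenius reciprocity, $\Hom_\Gamma(P,\nabla(\xi))^*$ is the quotient of $R_\xi\otimes C(\tau)$ by the images of the $f_d^{(t)}$ with $d\ls c$. This is $C(\xi,\tau)$. The second isomorphism is proved in the same way, using $C(\tau)=\bar C(\tau)$.
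\end{proof}

Now let $\Theta=\Hom_{\Gamma_1}(\nabla(\eta),-)$, as in (Q3). Grade each $\bar\Gamma$-module by the sum of the entries of its weights. Then $\Theta Y$, $\Theta K$ and $\Theta P$ are graded $Z$-modules, with $Z_k$ raising degrees by $k$, and their degrees are bounded below. By (Q1) and exactness, $\Theta$ commutes with taking $Z_+^kX$, for $X$ any of $Y$, $K$, $P$.

\begin{lemma}\label{gens}
If $X$ is one of $Y$, $K$, $P$, then every $\bar\Gamma$-weight of $\Theta X/Z_+\Theta X$ has all its entries at most $0$. In particular $\Theta X$ is generated over $Z$ in degrees at most $0$. Moreover, $\Theta Y$ is a free $Z$-module.
\end{lemma}

\begin{proof}
We claim that every $\Gamma$-weight of $X/Z_+X$ has first entry at most $m$. For $Y$ and $P$ this holds because a squarefree monomial has degree at most $m$. The space $K/Z_+K$ is spanned by lowering operators applied to elements $f_c^{(t)}(y)$ in which the first $c$ factors of $y$ are squarefree. None of these operators increases the first entry of a weight, so the claim holds for $K$ as well.

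If $\gamma$ is a weight of $\Theta(X/Z_+X)$, then $\eta+2\gamma$ is a weight of $X/Z_+X$ by (Q3). Since $\eta_1\gs m-1$, this gives $\gamma_1\ls0$. The set of such $\gamma$ is stable under permutations, so all the entries of $\gamma$ are at most $0$.

Finally, $Y$ is free over $Z$, so multiplication gives isomorphisms $Z_k\otimes(Y/Z_+Y)\to Z_+^kY/Z_+^{k+1}Y$. Applying $\Theta$ gives the same isomorphisms for $\Theta Y$, which is therefore free.
\end{proof}

\begin{lemma}\label{bottom}
$\Theta P$ is zero in negative degrees. Its part of degree $0$ is isomorphic to $\nabla(\kappa)$ as a $G(m)$-module, and $\bar\Gamma$ acts on it trivially.
\end{lemma}

\begin{proof}
Put $Q=\Theta P/Z_+\Theta P$. By (Q3), for dominant $\gamma$ we have
\[
\Hom_{\bar\Gamma}(Q,\bar\nabla(\gamma))\cong\Hom_\Gamma(P/Z_+P,\nabla(\eta+2\gamma)).
\]
Suppose $|\gamma|<0$. Then $\gamma_c<0$, and so $\eta_c+2\gamma_c<r$. If $\eta+2\gamma$ has a negative entry then it is not a weight of $P$, and the right-hand side vanishes. Otherwise it vanishes by Lemma \ref{pmod} and Proposition \ref{pres}(2). Every non-zero finite-dimensional $\bar\Gamma$-module has a non-zero map to some $\bar\nabla(\gamma)$, so $Q$ is zero in negative degrees. The same then holds for $\Theta P$, and $(\Theta P)_0=Q_0$.

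By Lemma \ref{gens} the only possible weight of $Q_0$ is zero, so $\bar\Gamma$ acts trivially on $Q_0$. Taking $\gamma=0$ above gives $Q_0\cong\bar C(\eta,\tau)\cong\nabla(\kappa)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tensor}]
By Lemma \ref{gens}, $\Theta Y$ has a homogeneous $Z$-basis in degrees at most $0$. Let $J$ be the submodule generated by the basis elements of negative degree. Then $J$ contains every element of negative degree, and $J\subseteq\Theta K$ by Lemma \ref{bottom}.

The module $\Theta Y/J$ is free and generated in degree $0$. By Lemma \ref{gens}, its submodule $\Theta K/J$ is also generated in degree $0$. So the quotient $\Theta P$ is free, and multiplication
\[
Z\otimes(\Theta P)_0\longrightarrow\Theta P
\]
is an isomorphism. It respects the actions of $G(m)$ and $\bar\Gamma$. Using Proposition \ref{pres}(1), Lemma \ref{pmod}, (Q3) and Lemma \ref{bottom}, we obtain
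\[
\Psi_m(S^\la)\cong\Hom_\Gamma(P,\nabla(\sigma))^*\cong\Hom_{\bar\Gamma}\bigl(Z\otimes\nabla(\kappa),\bar\nabla(\beta)\bigr)^*\cong\nabla(\kappa)\otimes V\fr.
\]

If $c=1$ then $V=\operatorname{Sym}^{\beta_1}(\bbf^m)$. If $p=0$ or $p>|\beta|$, then polynomial representations of degree $|\beta|$ are semisimple, and the Cauchy formula gives $V\cong\bar\nabla(\beta)$.
\end{proof}

\section{Restriction to the Frobenius kernel}\label{s:frob}

In this section $\bbf$ is algebraically closed, $G=G(m)$ and $\bar G=\GL_m$.

\begin{thm}\label{frob}
Suppose $\kappa$ is a partition with at most $m$ parts, and that $\kappa_j-\kappa_{j+1}$ is even and positive for some $j<m$. Then $\End_{G_1}(\nabla(\kappa))$ is local. Consequently $\nabla(\kappa)\otimes V\fr$ is an indecomposable $G$-module whenever $V$ is a finite-dimensional indecomposable $\bar G$-module.
\end{thm}

This is in contrast to (Q3): when all the differences $\kappa_i-\kappa_{i+1}$ are odd, the restriction of $\nabla(\kappa)$ to $G_1$ is a direct sum of copies of one simple module. We prove the theorem by showing that every $G_1$-endomorphism acts as a scalar on the $G_1$-socle.

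Write $\kappa=\kappa^0+2\kappa^1$ as in (Q2), and put $W=\bar\nabla(\kappa^1)$. Multiplication in $\bbf[G]$ gives $G$-homomorphisms $\nabla(\xi)\otimes\bar\nabla(\gamma)\fr\to\nabla(\xi+2\gamma)$, which we write as $v\otimes w\mapsto v\cdot w$. The first lemma is well known.

\begin{lemma}\label{socle}
Multiplication maps $L(\kappa^0)\otimes W\fr$ isomorphically onto the $G_1$-socle of $\nabla(\kappa)$.
\end{lemma}

\begin{proof}
The isotypic components of the $G_1$-socle are $G$-submodules, and $\nabla(\kappa)$ has simple socle. So by (Q2) the $G_1$-socle is $L(\kappa^0)\otimes H\fr$, where $H=\Hom_{G_1}(L(\kappa^0),\nabla(\kappa))$. The $\bar G$-module $H$ has socle $\bar L(\kappa^1)$ and all its weights are at most $\kappa^1$, so it embeds in $W$. Multiplication gives a map $W\to H$ which is injective because $\bbf[G]$ is a domain. Hence this map is an isomorphism.
\end{proof}

Let $\mathcal E=\End_{G_1}(\nabla(\kappa))$, and let $h$ be a highest weight vector of $L(\kappa^0)$. By Lemma \ref{socle}, each $\phi\in\mathcal E$ determines $\bar\phi\in\End_\bbf(W)$ with
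\[
\phi(h\cdot w)=h\cdot\bar\phi(w).
\]
The map $\phi\mapsto\bar\phi$ is a $\bar G$-equivariant algebra homomorphism; write $\bar{\mathcal E}$ for its image.

Recall that $\bar\nabla(\gamma)$ is spanned by products of flag minors $\pi_I$, with one minor of size $|I|=k$ for each column of $\gamma$ of length $k$. Here $I\subseteq\{1,\dots,m\}$, and the weight of $\pi_I$ is the indicator vector of $I$. Put $I_0=\{1,\dots,j\}$, let $\omega$ be its indicator vector, and let $s$ be the transposition $(j\ \ j{+}1)$. Our hypothesis says that $s\kappa^0=\kappa^0$ and that $\kappa^1-\omega$ is a partition. Put $W'=\bar\nabla(\kappa^1-\omega)$.

The next lemma is where the even difference is used.

\begin{lemma}\label{stable}
There is an $\bar{\mathcal E}$-stable subspace $N\subseteq W$ which contains $\pi_{I_0}W'$, and whose elements all have zero component of weight $s\kappa^1$.
\end{lemma}

\begin{proof}
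Let $\alpha$ be the $j$th simple root and $e$ the corresponding raising operator of $G$. This operator belongs to the algebra of $G_1$, so it commutes with $\mathcal E$. Hence
\[
N=\{w\in W\mid h\cdot w\in e\,\nabla(\kappa)\}
\]
is $\bar{\mathcal E}$-stable.

The weight $\xi=\kappa^0+2\omega$ has $\xi_j-\xi_{j+1}=2$, so $\nabla(\xi)$ contains a non-zero vector $v$ of weight $\xi-\alpha$. Only highest weight vectors in $\nabla(\xi)$ are killed by all the raising operators, and for reasons of weight $e$ is the only one which can act non-trivially on $v$. So $ev\ne0$, and we may rescale $v$ to get $ev=h\cdot\pi_{I_0}$. Since $G_1$ acts trivially on Frobenius twists,
\[
e(v\cdot w')=h\cdot(\pi_{I_0}w')\qquad\text{for all }w'\in W'.
\]
Thus $\pi_{I_0}W'\subseteq N$.

If $w\ne0$ has weight $s\kappa^1$, then $h\cdot w$ is non-zero of weight $s\kappa$. But $s\kappa-\alpha=s(\kappa+\alpha)$ is not a weight of $\nabla(\kappa)$, so $e\nabla(\kappa)$ has no component of weight $s\kappa$. This gives the last statement.
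\end{proof}

Say that a weight $\gamma$ of $W$ is \emph{low} if $\gamma_1+\dots+\gamma_j<\kappa^1_1+\dots+\kappa^1_j$.

\begin{lemma}\label{plucker}
Every vector of low weight in $W$ lies in $\sum\pi_IW'$, where the sum is over all $I\ne I_0$ of size $j$.
\end{lemma}

\begin{proof}
Consider a product of flag minors of low weight. It has at least one factor of size $j$, and we are done unless all such factors equal $\pi_{I_0}$. In that case it has a factor $\pi_J$ such that neither of $I_0$, $J$ contains the other.

Choose an element of the smaller of the two sets which is not in the larger. The Pl\"ucker relation \cite[\S8.1]{fu} expresses $\pi_{I_0}\pi_J$ as a signed sum of the products obtained by exchanging this element with each element of the larger set. Every non-zero term has the form $\pm\pi_I\pi_{J'}$ with $|I|=j$ and $I\ne I_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{frob}]
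Let $W^-$ be the sum of the weight spaces of $W$ other than the highest, and let $B^-\ls\bar G$ be the negative Borel subgroup, which preserves $W^-$. With $N$ as in Lemma \ref{stable}, and regarding $s$ as a permutation matrix, put
\[
N'=\sum_{b\in B^-}bsN.
\]
Since $\bar{\mathcal E}$ is stable under conjugation by $\bar G$, every translate of $N$ is $\bar{\mathcal E}$-stable, and so is $N'$. By Lemma \ref{stable}, $sN\subseteq W^-$, and hence $N'\subseteq W^-$.

Also, $N'$ contains $(bs\pi_{I_0})W'$ for every $b\in B^-$. The $B^-$-translates of $s\pi_{I_0}=\pm\pi_{\{1,\dots,j-1,j+1\}}$ span the same space as the minors $\pi_I$ with $|I|=j$ and $I\ne I_0$. So by Lemma \ref{plucker}, $N'$ contains every vector of low weight. We conclude that
\begin{equation}\label{low}
\text{every element of $\bar{\mathcal E}$ maps every vector of low weight into $W^-$.}
\end{equation}

Let $\gamma$ be a maximal weight of the $\bar G$-module $\bar{\mathcal E}$, and take a non-zero $\bar\phi\in\bar{\mathcal E}$ of weight $\gamma$. Then $\gamma$ is dominant, $|\gamma|=0$, and $\bar\phi$ commutes with the positive unipotent subgroup. So the image of $\bar\phi$ contains a non-zero vector fixed by this subgroup, which must be a highest weight vector of $W$. This vector is the image of a vector of weight $\kappa^1-\gamma$. By \eqref{low} that weight is not low, which means that $\gamma_1+\dots+\gamma_j\ls0$. For a dominant weight with $|\gamma|=0$ this forces $\gamma=0$.

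So zero is the only maximal weight of $\bar{\mathcal E}$, and hence its only weight. Therefore $\bar G$ acts trivially on $\bar{\mathcal E}$, and $\bar{\mathcal E}\subseteq\End_{\bar G}(W)=\bbf$.

The kernel $\mathcal J$ of $\mathcal E\to\bar{\mathcal E}$ consists of endomorphisms which kill the $G_1$-socle. If $\phi\in\mathcal J$ then $1-\phi$ is injective, and hence invertible. So the ideal $\mathcal J$ is nilpotent, and $\mathcal E$ is local.

Finally, (Q1) gives
\[
\End_G(\nabla(\kappa)\otimes V\fr)\cong\bigl(\mathcal E\otimes\End_\bbf(V)\bigr)^{\bar G}.
\]
The map $\mathcal E\to\bbf$ induces a homomorphism from this algebra to $\End_{\bar G}(V)$ with nilpotent kernel. So it has no non-trivial idempotents if $V$ is indecomposable.
\end{proof}

\section{Decomposable Specht modules}\label{s:dec}

\subsection{The main theorem}

We now return to the notation of Section \ref{s:tensor}.

\begin{thm}\label{main}
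Suppose $\la$ is $c$-admissible, and that $c=1$, or $p=0$, or $p>|\beta|$. If $S^\la$ is decomposable, then $\kappa_i-\kappa_{i+1}$ is odd for every $i<m$, and $\la$ is $2$-quotient separated.
\end{thm}

It remains to check that $\Psi_m$ does not lose any summands of $S^\la$.

\begin{lemma}\label{faithful}
Under the hypotheses of Theorem \ref{main}, $S^\la$ embeds in $M^\mu$ for some composition $\mu$ with $m$ parts. Hence the algebra homomorphism $\End_{\hh_n}(S^\la)\to\End_{G(m)}(\Psi_m(S^\la))$ is injective.
\end{lemma}

\begin{proof}
Write $\la=(\rho,\chi)$, where $\rho$ consists of the first $r$ rows. Then $\chi'=(\sigma_1-r,\dots,\sigma_c-r)$. Imposing only the conditions in \eqref{kit} with $d>r$ shows that $S^\la$ embeds in the module induced from the outer tensor product of $M^\rho$ and $S^\chi$.

We claim that $S^{\chi'}$ is irreducible. This is clear if $c=1$. In general, $\chi'$ is $2$-regular and is the sum of a staircase and $2\beta$. So the hook lengths in any one column of $\chi'$ have the same parity, and its even hook lengths are twice the hook lengths of $\beta$. By the Carter criterion \cite[Corollary 5.43]{ma}, a $2$-regular partition labels an irreducible Specht module if in each column the hook lengths are all odd, or are all twice an integer which is non-zero in $\bbf$. This applies when $p=0$ or $p>|\beta|$, and proves the claim.

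Simple $\hh_n$-modules are self-dual, so Lemma \ref{coker} gives $S^\chi\cong(S^{\chi'})^*\cong S^{\chi'}\subseteq M^{\chi'}$. We may therefore take $\mu=(\rho,\chi')$, which has $r+c=m$ parts. A non-zero endomorphism of $S^\la$ stays non-zero when composed with the embedding in $M^\mu$, so it acts non-trivially on $\Hom(S^\la,M^\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A decomposable module remains decomposable under field extension, so we may assume that $\bbf$ is algebraically closed. By Lemma \ref{faithful}, a non-trivial idempotent endomorphism of $S^\la$ gives one of $\Psi_m(S^\la)$. By Theorem \ref{tensor}, this module is $\nabla(\kappa)\otimes\bar\nabla(\beta)\fr$, and $\bar\nabla(\beta)$ is indecomposable because it has simple socle. The differences $\kappa_i-\kappa_{i+1}$ are positive by \eqref{strict}, so Theorem \ref{frob} shows that they are all odd.

Put $l=\eta_1$. For $r<i\ls m$ we have $\kappa_i=l-i+1$. Since the differences are odd, $\kappa$ is obtained from $(l,l-1,\dots,1)$ by adding horizontal dominoes to the first $r$ rows. Then $\la$ is obtained from $\kappa$ by adding vertical dominoes to the first $c$ columns, and $r+c=m\ls l+1$. So $\la$ is $2$-quotient separated.
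\end{proof}

Theorem \ref{intro} follows. Indeed, $S^\la$ and $S^{\la'}$ are dual by Lemma \ref{coker}, and the property of being $2$-quotient separated is preserved by conjugation.

\subsection{Examples}

When $c=1$ and $\la=(\nu,1^b)$ as in Theorem \ref{basis}, the partition $\kappa$ is $(\nu,0)$ if $b$ is even and $(\nu,1)$ if $b$ is odd. So the criterion takes the following form.

\begin{cory}
Suppose $\nu_1>\dots>\nu_r\gs2$, where $r\gs1$, and $b\gs0$. Over any field, $S^{(\nu_1,\dots,\nu_r,1^b)}$ is indecomposable unless the integers
\[
\nu_1-\nu_2,\quad\dots,\quad\nu_{r-1}-\nu_r,\quad\nu_r+b
\]
are all odd.
\end{cory}

For $r=1$ this recovers the indecomposability of hook Specht modules for even $n$ \cite{mu,sp}. For $a>3$ it shows that $S^{(a,3,1^b)}$ can be decomposable only when $a$ and $b$ are both even, which is the case in which Dodge and Fayers found their examples.

\begin{eg}
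Let $\la=(7,5,2,2,2,1)$, so that $\la'=(6,5,2,2,2,1,1)$. Then $\la$ is $2$-admissible, with $m=4$, $\eta=(4,3)$, $\beta=(1,1)$ and $\kappa=(7,5,2,1)$. Since $7-5$ is even, $S^\la$ is indecomposable whenever $p\ne2$.
\end{eg}

\begin{rmk}
The endomorphism algebras which we have shown to be local need not be one-dimensional. The partition $\la=(4,2,1,1)$ has $\kappa=(4,2,0)$, so $S^\la$ is indecomposable. It is self-dual by Lemma \ref{coker}, and reducible by \cite[Theorem 2.1]{fl}. So any simple quotient of $S^\la$ is also a proper submodule, and this gives a non-zero endomorphism which is not invertible.
\end{rmk}

\subsection{The remaining partitions}

The question of Dodge and Fayers remains open outside the cases covered by Theorem \ref{main} and its conjugate, and there are two separate obstacles.

For $c$-admissible partitions with $c\gs2$ in small characteristic, Theorem \ref{tensor} still holds. However, $S^\la$ need not embed in a permutation module with $m$ parts, and we have no control of the endomorphisms of $V$.

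For partitions which are not admissible, either the long columns do not have a Steinberg weight, so that (Q3) does not apply, or the last term of \eqref{leib} may survive in the remaining columns. We then have no factorisation of $\Psi_m(S^\la)$ to which Theorem \ref{frob} can be applied.

\end{document}
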